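\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Self-Local Boundary Deformations at Finite Coupling\\ and\\ Bounds on D-Brane Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Recknagel and Schomerus showed that a self-local marginal boundary field is truly marginal to all orders in perturbation theory. We extend this result to finite coupling $\lambda$, for chiral and non-chiral fields in any unitary conformal field theory with discrete spectrum. The perturbation series of every open-closed amplitude has infinite radius of convergence, and for each real $\lambda$ the sums define a unitary boundary condition that obeys the sewing constraints. The family is governed by three universal bounds. Every boundary weight $h$ satisfies $|d\sqrt{2h}/d\lambda|\le 1/\pi$. The cluster property holds for $|\lambda|<\pi\sqrt{2\Delta}$, where $\Delta$ is the initial gap, and it can fail only at isolated couplings. The one-point function of a bulk field of weight $h$ contains only frequencies up to $\sqrt{2h}$ in $\lambda$. Examples at $c=1$ show that all three constants are optimal.
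\end{abstract}

\section{Introduction}

In a general string background a D-brane is a conformal boundary condition \cite{Car}, and its continuous moduli are couplings of marginal boundary fields. Such a field usually acquires an anomalous dimension once its coupling is switched on. The standard criterion which excludes this is due to Recknagel and Schomerus \cite{RS}. They proved that a {\em self-local} boundary field $\psi$ of weight one stays marginal to all orders in the coupling $\lambda$, and they expressed the deformed correlators through contour integrals.

This is a theorem about formal power series. If $\psi$ belongs to the chiral algebra, the series sums to the action of a bulk symmetry. For non-chiral fields three questions were left open in \cite{RS}. The series was not shown to converge. The contour prescription does not apply to boundary fields which are non-local with respect to $\psi$, and these are precisely the fields whose weights can move. Finally, the cluster property was expected, without proof, to survive for small $\lambda$ and to break down at some finite value.

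Answers have been obtained in models with additional structure. The free boson can be solved through a hidden SU(2) symmetry \cite{CKLM,PT,GRW,GR}; see \cite{CLR} for a recent treatment. Families of interfaces have been constructed from currents that become local in a finite orbifold \cite{ACGR}. In open string field theory, general marginal deformations are treated order by order \cite{KO}. There are also closed-form solutions \cite{TT,IKT,Mac}. They apply to self-local fields, but the description of their fluctuations uses chirality \cite{MS}. Bootstrap methods constrain the data at a given point of a defect moduli space \cite{GPV,FHKT}. We are not aware of a result that controls a general non-chiral deformation at arbitrary coupling.

The purpose of this paper is to supply such a result. We assume that the undeformed theory is unitary and has discrete spectrum. No rationality, free field realization or hidden symmetry is needed. We construct the deformed boundary condition for every real $\lambda$, together with all its boundary fields and its amplitudes at all genera. We then derive sharp bounds on its spectrum, on the range of the cluster property and on its one-point functions. They show that a non-chiral field changes weights and one-point functions no faster than a chiral U(1) current can.

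Several of our tools are borrowed. We spread the perturbation over a neighbourhood of the boundary, as was done for chiral currents in \cite{TT,IKT,Mac}. The Hamiltonian (\ref{vir}) appears there, and it goes back to the shift automorphisms of \cite{BMT}. The counterterm in (\ref{E}) is the usual one for a current in a background gauge field \cite{Wit}. Our energy estimate adapts an argument for quantum energy inequalities \cite{FH}; related positivity theorems for conformal nets are in \cite{Wei,DIT}. The new step is to show that these methods work for a field which exists only near the boundary and has no mode algebra on the open string state space, and to extract convergence and the bounds from them.

Section 2 fixes the assumptions and rewrites the prescription of \cite{RS}. The main result is stated at the beginning of Section 3, where we also prove convergence and sewing. Section 4 contains the three bounds. They are compared with solvable models in Section 5, and we close with some open problems.

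\section{Self-local fields in boundary conformal field theory}

This section collects what we need from the undeformed theory. Self-locality implies a version of Wick's theorem near the boundary, and this allows us to replace contour integrals by a smeared insertion.

\subsection{The undeformed theory.}

We use the sewing constraints \cite{Lew} in Segal's form \cite{Seg}. A world-sheet is a compact Riemann surface bounded by {\em free boundaries}, labeled by boundary conditions, and by analytically parameterized {\em cuts}. A closed cut is a circle and carries the bulk Hilbert space. An open cut is a copy of $[0,\pi]$ joining free boundaries $\alpha,\beta$ and carries a Hilbert space $\cH_{\alpha\beta}$. We assume:
\begin{itemize}
\item[(A1)] Each world-sheet has an amplitude in the Hilbert tensor product of the spaces on its cuts, with duals for incoming cuts. Weyl rescalings change it only by the usual anomaly factor.
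\item[(A2)] Gluing cuts contracts amplitudes.
\item[(A3)] The mirror image of a world-sheet has the complex conjugate amplitude.
\item[(A4)] The state spaces carry unitary Virasoro representations of central charge $c$. A strip of width $\pi$ and length $T$ has the amplitude $e^{-T(L_0-c/24)}$, which is of trace class. The analogous statement holds for cylinders.
\end{itemize}
Local fields are inserted by removing a disc or half-disc and placing a state of finite energy on the new cut. Primary fields obey the usual Ward identities. The half-disc defines the vacuum $\Omega\in\cH_{\alpha\alpha}$, and $g=\|\Omega\|^2$ is the disc amplitude. The letter $C$ denotes constants that depend neither on the couplings nor on the order of perturbation theory. They absorb all anomaly factors.

\subsection{Self-locality and Wick's theorem.}

Let $\psi$ be a primary boundary field of weight one on $\alpha$, real in the sense that $\psi(1)$ is a hermitian form in radial quantization. Self-locality \cite{RS} means the following. On a boundary interval free of other insertions, a correlator containing $\psi(x_1)\cdots\psi(x_n)$ continues to a single symmetric meromorphic function near the interval, whose singularities are given by
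\begin{equation}\label{ope}
\psi(x)\,\psi(y)=\frac{1}{(x-y)^2}+{\rm reg}\ .
\end{equation}
This also fixes the normalization of $\psi$. Subtracting all contractions (\ref{ope}) defines normal ordered products, which are holomorphic near the interval.

Double the world-sheet across its free boundaries. A {\em collar} is a reflection symmetric neighbourhood of a boundary interval or circle in the double, conformally a disc or an annulus, and free of cuts and other insertions. Collars used simultaneously are always disjoint. On a disc we take contractions in the uniformizing coordinate. On an annulus we use $w=\tau+i\sigma$ with $\tau\sim\tau+T$, and the contraction $\sum_n(w-w'+nT)^{-2}$. We claim:

\medskip\noindent
{\em Amplitudes with insertions of $\psi$ continue to the collars. There they are sums of products of contractions and holomorphic normal ordered amplitudes $N_m(w_1,\dots,w_m)$. On compact subsets of a simply connected collar,}
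\begin{equation}\label{wick}
\|N_m\|\le C^{m+1}\sqrt{m!}\ .
\end{equation}

To see this, put $\Phi_m(z)=\,:\!\psi(z_1)\cdots\psi(z_m)\!:\Omega$. The overlap of $\Phi_m$ with a state of weight $h$ is holomorphic at the origin and homogeneous of degree $h-m$. Hence it is a polynomial, and it vanishes for $h<m$. In particular the vacuum correlators of $\psi$ are pure Wick sums, so that
$$
\langle\Phi_m(z'),\Phi_m(z)\rangle=g\sum_{s\in S_m}\prod_i\,(1-\bar z'_i z_{s(i)})^{-2}\ .
$$
Expanding both sides in homogeneous components shows that $\Phi_m$ is a holomorphic vector-valued function for $|z_i|<1$. For $|z_i|\le r$ it obeys $\|\Phi_m\|^2\le g\,m!\,(1-r^2)^{-2m}$.

Given a compact subset of a simply connected collar, cut out a slightly larger half-disc. By (A1) the rest of the world-sheet acts as a bounded operator on $\Phi_m$, which gives the claim. Several collars are treated by cutting out several half-discs. Finally, any finite set of points in an annular collar lies in a simply connected one, obtained by making a transversal slit. Continuations from different slits agree because they agree at real points.

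\subsection{The smeared perturbation.}

The deformed correlators of \cite[Subsection 3.2]{RS} are
\begin{equation}\label{RSseries}
\sum_n\frac{\lambda^n}{n!}\int_{\gamma_1}\frac{dx_1}{2\pi}\cdots\int_{\gamma_n}\frac{dx_n}{2\pi}\,
\langle\psi(x_1)\cdots\psi(x_n)\,X\rangle
=\Big\langle :\!e^{\frac{\lambda}{2\pi}\oint\psi\,dx}\!:\,X\Big\rangle\ ,
\end{equation}
where $X$ is a product of bulk fields and the $\gamma_i$ are separate contours along the boundary. The equality holds because each contraction integrates to zero.

Let $a=a_\tau d\tau+a_\sigma d\sigma$ be a bounded complex one-form with compact support in the collars. Write $u=a_\sigma-ia_\tau$ and $\tilde u=a_\sigma+ia_\tau$. We define the formal insertion
\begin{equation}\label{E}
E(a)=\exp\Big(\frac1{2\pi}\int\psi\,dw\wedge a-\frac1{8\pi}\int a\wedge *a\Big)=\sum_nE_n(a)\ ,
\end{equation}
where $E_n$ has degree $n$ in $a$, and double poles are integrated as principal values. This prescription is independent of the holomorphic coordinate. Convolution with the principal value of $w^{-2}$ is the operator $S=-\pi\partial_w\partial_{\bar w}^{-1}$, whose Fourier multiplier is
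\begin{equation}\label{mult}
\pi\,\frac{p_\sigma+ip_\tau}{p_\sigma-ip_\tau}\ .
\end{equation}
The periodic contraction has the same multiplier. With all integrals taken over $d\tau d\sigma$, Wick's theorem gives
\begin{equation}\label{EWick}
E(a)=\exp\Big(\frac1{8\pi^2}\int u\,Su-\frac1{8\pi}\int u\tilde u\Big)\,:\!\exp\Big(\frac1{2\pi}\int\psi\,u\Big)\!:\ .
\end{equation}
Since $S$ is bounded on $L^2$, each $E_n(a)$ is $L^2$-continuous in $a$ as long as the support stays in a fixed compact set. We have $E(a+b)=E(a)E(b)$ for disjoint supports, and the mirror image of $E(a)$ is $E(\bar a)$. Three further properties will be needed.

{\em Gauge invariance.} Let $\chi$ be smooth with compact support in a collar, and let $a$ be closed near this support. Then
\begin{equation}\label{gauge}
E(a+d\chi)=E(a)\ .
\end{equation}
Indeed, the normal ordered factor is unchanged by Stokes' theorem. The components of $d\chi$ satisfy $Su_\chi=\pi\tilde u_\chi$ by (\ref{mult}). The first exponent in (\ref{EWick}) therefore changes by $\frac1{8\pi}\int(u\tilde u_\chi-\tilde u u_\chi)$, a multiple of $\int d\chi\wedge a=0$.

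{\em Relation to the contour prescription.} On an annular collar take $a=F(\sigma)d\sigma$ with $\int F\,d\sigma=\lambda$. Then $Su=\pi u$ and the first exponent in (\ref{EWick}) vanishes. By Cauchy's theorem the second factor equals the insertion in (\ref{RSseries}). Thus $E(a)$ reproduces the series of \cite{RS}.

{\em Time ordering.} In the operator formalism one integrates over $\sigma$ before integrating over $\tau$. From $w^{-2}=\int_0^\infty p\,e^{\mp pw}dp$ for $\pm\tau>0$, this prescription has the multiplier
\begin{equation}\label{TO}
\frac{2\pi p_\sigma}{p_\sigma-ip_\tau}=\pi\,\frac{p_\sigma+ip_\tau}{p_\sigma-ip_\tau}+\pi\ .
\end{equation}
It amounts to replacing $S$ by $S+\pi$.

\section{Self-local deformations at finite coupling}

We now define the deformed amplitudes and state our result. Its proof rests on an energy bound for the perturbing field. This bound yields a deformed Virasoro algebra, and positivity of the deformed energy then controls the whole perturbation series.

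\subsection{The general statement.}

Fix an even real function $f\in C_c^\infty(-\frac\pi2,\frac\pi2)$ with integral one. Assign a coupling to each free boundary that is to be deformed. Collars of boundary segments are now allowed to extend up to the cuts. We call a smooth closed form $a$ supported in the collars {\em admissible} if two conditions hold. Its integral across each collar, directed into the world-sheet, is the corresponding coupling $\lambda$. Near each end of a segment it equals $\lambda f(\sigma)d\sigma$, where $\sigma$ is the cut parameter measured from that end. The {\em deformed amplitude} is the amplitude with $E(a)$ inserted. The deformation of $\alpha$ will be denoted by $\alpha_\lambda$.

\medskip\noindent
{\bf Theorem.} {\em Assume (A1)--(A4), and let $\alpha,\beta$ carry self-local marginal fields $\psi,\psi'$.
\begin{itemize}
\item[\rm (I)] Every deformed amplitude is an entire function of the couplings, with values in the Hilbert space of its cuts. It is independent of the admissible form. On boundary circles its Taylor series is (\ref{RSseries}).
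\item[\rm (II)] For all real couplings the deformed amplitudes satisfy (A1)--(A4), with the same bulk theory. The state space between $\alpha_\lambda$ and $\beta_\mu$ is $\cH_{\alpha\beta}$ with the Virasoro generators (\ref{vir}).
\item[\rm (III)] Let $h_0(\lambda,\mu)\le h_1(\lambda,\mu)\le\dots$ be the weights in this space, counted with multiplicity. For all $n$ and all real couplings,
\begin{equation}\label{lip}
\Big|\sqrt{2h_n(\lambda,\mu)}-\sqrt{2h_n(\lambda',\mu')}\Big|\le\frac{|\lambda-\lambda'|+|\mu-\mu'|}{2\pi}\ .
\end{equation}
\item[\rm (IV)] Suppose that $\cH_{\alpha\alpha}$ has a unique vacuum, and let $\Delta$ be its smallest positive weight. Then $\alpha_\lambda$ has a unique vacuum and the cluster property for $|\lambda|<\pi\sqrt{2\Delta}$. The same is true for all real $\lambda$ outside a set without finite accumulation points.
\item[\rm (V)] The one-point coefficient of a normalized bulk field $\varphi$ of weights $(h,h)$ obeys
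\begin{equation}\label{band}
|A_\varphi(\lambda)|\le C_h\,e^{\sqrt{2h}\,|\Im\lambda|}\qquad\mbox{for all }\lambda\in\mathbb C\ .
\end{equation}
\end{itemize}}

\noindent
If $\beta$ is to stay undeformed, it need not carry a self-local field. One then puts $\mu=0$ and drops $\psi'$ everywhere.

\subsection{An energy bound.}

Use the coordinate $w=\tau+i\sigma=\ln x$ on the doubled strip, with $\alpha$ at $\sigma=0$ and $\beta$ at $\sigma=\pi$. For $0<\theta<\pi$ the arcs $I=(-\theta,\theta)$ and $I'=(\theta,2\pi-\theta)$ define two collars. Put $k(w)=e^w\psi(e^w)$ on the first and $k(w)=e^w\psi'(e^w)$ on the second. Up to a sign, $k(i\sigma)$ is a boundary field at real time. For $F,G\in C_c^\infty(I\cup I')$ define
$$
K(F)=\int F(\sigma)\,k(i\sigma)\,\frac{d\sigma}{2\pi}\ ,\qquad (F,G)=\int FG\,\frac{d\sigma}{2\pi}\ ,
$$
and write $\|F\|^2=(F,F)$ for real $F$. Initially $K(F)$ is a form on the space $V\subset\cH_{\alpha\beta}$ of finite sums of $L_0$-eigenvectors. It is hermitian for real $F$.

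For $v\in V$ we define $K(G_1)\cdots K(G_n)v$ by placing the fields at times $0>\tau_1>\dots>\tau_n$ and sending these to zero. Inner products of such vectors are given by Wick's theorem, and each smeared contraction has a finite limit. Hence the vectors converge. For $\xi=\sum\xi_me^{im\sigma}$ put $L(\xi)=\sum\xi_mL_m$. The Ward identity $[L_m,k(w)]=\partial_w(e^{mw}k(w))$ and the contraction (\ref{ope}) give
\begin{equation}\label{ccr}
[L(\xi),K(G)]=iK(\xi G')\ ,\qquad [K(F),K(G)]=i(F,G')
\end{equation}
on these vectors. We claim:

\medskip\noindent
{\em For $v\in V$ and real $F$ supported in a fixed compact subset of $I\cup I'$,}
\begin{equation}\label{form}
|\langle v,K(F)v\rangle|\le C\,\|F\|\,\|v\|\,\|L_0^{1/2}v\|\ .
\end{equation}

It suffices to treat one arc, say $I$. Let the $G_i$ be taken from a finite set of test functions on $I$. The squared norm of $K(G_1)\cdots K(G_n)v$ contains $(2n)!/(m!\,2^pp!)$ terms with $p$ contractions and $m=2n-2p$ uncontracted fields. By (\ref{wick}) each is at most $C^{n+1}\sqrt{m!}$. Since
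$$
\frac{(2n)!}{\sqrt{m!}\;2^p\,p!}\le\sqrt{(2n)!}\,\binom{2n}{m}^{1/2}\le4^n\,n!\ ,
$$
the norm is at most $C^{n+1}\sqrt{n!}$. For real $G$, the series for $e^{-iK(G)}$ therefore converges on these vectors. Rearranging absolutely convergent sums shows that it preserves inner products. Applying (\ref{ccr}) term by term we also obtain
$$
L(\xi)\,e^{-iK(G)}v=e^{-iK(G)}\Big(L(\xi)+K(\xi G')+\tfrac12(\xi G',G')\Big)v\ .
$$

Choose $\sigma_0\in I$ outside the given compact set, and take $\xi=1-\cos(\sigma-\sigma_0)$. Both $L(\xi)$ and $L(2-\xi)$ are translation generators in a positive energy representation of the M\"obius group. Thus $0\le L(\xi)\le2L_0$, and
\begin{equation}\label{pos}
\big\langle v,\big(2L_0+K(\xi G')+\tfrac12(\xi G',G')\big)v\big\rangle\ge0\ .
\end{equation}
We would like to put $G'=F/\xi$, but $G'$ must have integral zero. So we take $G'=F/\xi-b\rho_\epsilon$, where $b=\int F/\xi\,d\sigma$ and $\rho_\epsilon$ is a bump of integral one, width $\epsilon$ and height $O(1/\epsilon)$ at $\sigma_0$. The double zero of $\xi$ gives $\int\xi\rho_\epsilon=O(\epsilon^2)$ and $\int\xi\rho_\epsilon^2=O(\epsilon)$, while $\langle v,k(i\sigma)v\rangle$ is bounded. The bump therefore drops out of (\ref{pos}) as $\epsilon\to0$, leaving
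$$
\big\langle v,\big(2L_0+K(F)+\tfrac12(F,F/\xi)\big)v\big\rangle\ge0\ .
$$
Replacing $F$ by $sF$ and minimizing over $s\in\mathbb R$ proves (\ref{form}).

This form bound implies an operator bound. Let $P_j$ project onto $L_0\in[j,j+1)$. By (\ref{form}), $\|P_jK(F)P_l\|\le C(1+j+l)^{1/2}$. For $|j-l|\ge2$, the map $X\mapsto[L_0,X]$ on operators of the form $P_jXP_l$ has an inverse of norm at most $(|j-l|-1)^{-1}$. Using $[L_0,K(F)]=iK(F')$ repeatedly, we find for every $r$
$$
\|P_jK(F)P_l\|\le C_r\,(1+j+l)^{1/2}\,(1+|j-l|)^{-r}\ .
$$
Schur's test now shows that
\begin{equation}\label{op}
(1+L_0)^s\,K(F)\,(1+L_0)^{-s-1/2}\quad\mbox{is bounded for all }s\ge0\ .
\end{equation}
In particular, $K(F)$ acts continuously on $\mathcal D=\bigcap_sD(L_0^s)$. So do the $L_m$, by the estimate $\|L_mv\|\le C_m\|(1+L_0)v\|$ of \cite{GW}. The relations (\ref{ccr}) extend to $\mathcal D$.

\subsection{The deformed Virasoro algebra.}

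For $F\in C_c^\infty(I\cup I')$ we put
\begin{equation}\label{vir}
L_F(\xi)=L(\xi)-K(\xi F)+\tfrac12(\xi F,F)\ ,\qquad H(F)=L_F(1)\ .
\end{equation}
The couplings are $\lambda=\int_IF\,d\sigma$ and $\mu=-\int_{I'}F\,d\sigma$. An admissible form on the strip corresponds to $F=\lambda f(\sigma)-\mu f(\sigma-\pi)$.

\medskip\noindent
{\em For real $F$, the operators (\ref{vir}) define a unitary Virasoro representation of central charge $c$. It is a direct sum of highest weight modules, and $H(F)\ge0$.}
\medskip

Let $\zeta=\xi\eta'-\eta\xi'$. By (\ref{ccr}), and since $(\xi F,(\eta F)')=\frac12(\zeta F,F)$,
$$
[L_F(\xi),L_F(\eta)]=[L(\xi),L(\eta)]-iK(\zeta F)+\tfrac i2(\zeta F,F)\ .
$$
The first term is $iL(\zeta)$ plus the central term, so these are the Virasoro relations. By (\ref{op}) and the Kato--Rellich theorem, $H(F)$ is self-adjoint on $D(L_0)$, bounded below, and has compact resolvent. If an eigenvector lies in $D(L_0^s)$, the eigenvalue equation and (\ref{op}) put it in $D(L_0^{s+1/2})$. All eigenvectors thus lie in $\mathcal D$. They span a unitary Virasoro module with finite-dimensional weight spaces and weights bounded below, which is a direct sum of highest weight modules. Their weights are non-negative because the level-one state has squared norm $2h$.

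Applying this result to $2F$, we obtain
\begin{equation}\label{half}
L_0-K(F)\ge\tfrac12L_0-\|F\|^2\ .
\end{equation}

\subsection{Convergence of the perturbation series.}

We begin with a strip of length $T$. Suppose that $u$ is a step function of $\tau$, equal to a complex test function $u_j(\sigma)$ during a time $T_j$. By (\ref{EWick}) and (\ref{TO}), the amplitude with $E(a)$ inserted agrees order by order with the time ordered product
\begin{equation}\label{dyson}
\exp\Big(-\frac1{8\pi}\int(u^2+u\tilde u)\Big)\ \prod_je^{-T_j(L_0-c/24-K(u_j))}\ ,
\end{equation}
expanded in its Dyson series. On the annulus one takes the trace. From (\ref{op}) we have $\|K(u_j)e^{-sL_0/2}\|\le Cs^{-1/2}$ for $s\le T$. H\"older's inequality then bounds the trace norm of the $n$-th Dyson term by $C^{n+1}/\Gamma(1+n/2)$, so the series converges. For $a=F\,d\sigma$, formula (\ref{dyson}) becomes $e^{-T(H(F)-c/24)}$. The deformed annulus amplitude is therefore
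\begin{equation}\label{Z}
Z_{\lambda\mu}(T)=\Tr\,e^{-T(H(F)-c/24)}\ .
\end{equation}
By Subsection 2.3 the left hand side depends only on $\lambda$ and $\mu$. Hence {\em for real $F$ the spectrum of $H(F)$ depends only on the couplings}, and not on $\theta$ or on the shape of $F$.

We need an estimate that is uniform in the $u_j$. Let $M$ be self-adjoint on $D(L_0)$ with $e^{-TM}$ of trace class, and suppose that $L_0-K(\Re u_j)\ge M-c_j$. Then
\begin{equation}\label{holder}
\Big|\Tr\prod_je^{-T_j(L_0-K(u_j))}\Big|\le e^{\sum_jT_jc_j}\,\Tr\,e^{-TM}\ .
\end{equation}
For matrices $Y_j$, split $e^{-T_jY_j}$ into hermitian and unitary factors by the Trotter formula. H\"older's inequality then bounds the trace of the product by $\prod_j(\Tr\,e^{-T\Re Y_j})^{T_j/T}$, and the min-max principle gives (\ref{holder}). In general we first compress all operators to $L_0\le N$. The Dyson terms converge as $N\to\infty$, and they obey the above bound uniformly in $N$, so the inequality survives the limit.

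Inserting (\ref{half}) into (\ref{holder}), we see that the annulus amplitude is bounded by $C\exp(C\|a\|^2)$, where $\|a\|$ is the $L^2$ norm. We now extend this to the following statement.

\medskip\noindent
{\em On any world-sheet, and for bounded forms $a$ supported in a fixed compact subset of the collars, possibly reaching the cuts, the amplitude with $E_n(a)$ inserted is a vector of norm at most}
\begin{equation}\label{conv}
C\,(C\|a\|)^n/\sqrt{n!}\ .
\end{equation}

First consider the physical half of a single annular collar, whose inner edge is a closed cut. By (A2) and (A3), the squared norm in question is the coefficient of $(zz')^n$ in the annulus amplitude with $za$ at one boundary and $z'\bar a$ at the other. For step functions, Cauchy's estimate with $|z|^2=|z'|^2=n/\|a\|^2$ gives (\ref{conv}). Step functions are dense and $E_n$ is $L^2$-continuous, so the bound holds for all $a$.

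Next consider a world-sheet without cuts. Remove a collar at each boundary circle. What remains has a fixed amplitude of finite norm, which is paired with the collar states just estimated. The series therefore converges, and its sum is bounded by $C\exp(C\|a\|^2)$.

Finally, let the world-sheet have cuts, and glue it to its mirror image along all of them. The collar of a segment joins its mirror image to form an annular collar. If $a$ and $b$ vanish near the cuts, the inner product of the amplitudes with $E_n(b)$ and $E_n(a)$ is the coefficient of $(zz')^n$ in the amplitude of $E(za+z'\bar b)$ on the glued surface. This coefficient is $L^2$-continuous in $a$ and $b$ even when their supports approach the cuts. Given a form that reaches the cuts, its truncations at distance $\epsilon$ from them thus yield a Cauchy sequence of vectors, whose limit defines the amplitude. Cauchy's estimate gives (\ref{conv}) once more.

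Admissible forms can be chosen linear in the couplings, so (\ref{conv}) shows that all deformed amplitudes are entire.

\subsection{Sewing.}

Two admissible forms for the same boundary give the same amplitude. Each can be moved, by a transformation (\ref{gauge}) inside its own collar, to a common form supported close to the free boundary and the adjacent arcs of the cuts. To apply (\ref{gauge}) when $a$ reaches the cuts, take matrix elements with states of finite energy. The cuts are then closed by half-discs, into which the collars extend. This completes the proof of (I).

Property (A1) for the deformed amplitudes follows from (\ref{conv}), since $E(a)$ involves only the conformal structure. For real couplings $a$ can be chosen real, and its mirror image is admissible. This gives (A3). Property (A4) follows from Subsection 3.3 and from (\ref{dyson}).

For (A2), first glue two different world-sheets along some of their cuts. If the forms $a_1,a_2$ vanish near these cuts, the contraction of the two amplitudes is the amplitude of $E(a_1+a_2)$, by sewing in the undeformed theory. Both sides are $L^2$-continuous at each order, so the identity extends to admissible forms, and (\ref{conv}) allows us to sum over the orders. The form $a_1+a_2$ is admissible on the glued surface, because its two parts have the same profile at each cut. Gluing two cuts of one world-sheet reduces to this case after a short strip or cylinder has been split off. This proves (II). The argument for (A2) also applies to complex couplings.

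In particular, Cardy's condition holds for every real $\lambda$ and $\mu$. The annulus amplitude computed from the series (\ref{RSseries}) is a sum of unitary Virasoro characters with non-negative integer coefficients. Boundary fields that are non-local with respect to $\psi$ need no separate treatment. They are among the eigenvectors of $H(F)$, and their correlators are deformed amplitudes with open cuts.

\section{Spectrum, cluster property and one-point functions}

The bounds (III)--(V) come from the freedom to choose the profile $F$. If a real $G$ has couplings $\delta$ and $\varepsilon$, the Cauchy--Schwarz inequality gives
$$
\|G\|^2\ge\frac{\delta^2}{4\pi\theta}+\frac{\varepsilon^2}{4\pi(\pi-\theta)}\ ,
$$
and nearly constant functions on the two arcs come arbitrarily close to equality. Optimizing over $\theta$ as well, we get
\begin{equation}\label{inf}
\inf_{\theta,\,G}\|G\|=\frac{|\delta|+|\varepsilon|}{2\pi}\ .
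\end{equation}

\subsection{The flow of the spectrum.}

Let $F,G$ be real, and let $v$ be a unit vector in the common form domain $D(L_0^{1/2})$. The function
$$
p(s)=\langle v,H(F+sG)v\rangle=p(0)+bs+\tfrac12\|G\|^2s^2
$$
is non-negative for all real $s$. Hence $|b|\le\|G\|\sqrt{2p(0)}$, which implies
$$
\sqrt{2p(1)}\le\sqrt{2p(0)}+\|G\|\ .
$$
By the min-max principle the $n$-th eigenvalues of $H(F+G)$ and $H(F)$ satisfy the same inequality. They depend only on the couplings, so we may replace $\|G\|$ by the infimum (\ref{inf}). Exchanging the two operators completes the proof of (III).

The same reasoning constrains the undeformed theory. For $F=0$, $\varepsilon=0$ and a normalized state $v$ of weight $h$, it gives
$$
|\langle v,\psi(1)v\rangle|\le\sqrt{2h}\ .
$$
For a chiral current this is the familiar bound on the U(1) charge. Here it holds for the OPE coefficients of any self-local field, although no conserved charge is present.

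\subsection{The cluster property.}

Take $\beta=\alpha$, $\psi'=\psi$ and $\mu=\lambda$, and write $H_\lambda$ for the Hamiltonian. Let $\Omega_\lambda$ be the deformed half-disc amplitude. Its squared norm is the disc amplitude, which equals $g$ because normal ordered products have vanishing vacuum expectation values. A half-disc with a strip attached is again a half-disc, so $H_\lambda\Omega_\lambda=0$ and $h_0(\lambda,\lambda)=0$.

If the undeformed vacuum is unique, (\ref{lip}) yields
\begin{equation}\label{gap}
\sqrt{2h_1(\lambda,\lambda)}\ge\sqrt{2\Delta}-|\lambda|/\pi\ .
\end{equation}
The vacuum thus stays unique for $|\lambda|<\pi\sqrt{2\Delta}$.

To go further, note that $H_\lambda$ is polynomial in $\lambda$, has a fixed domain and has compact resolvent. For such a self-adjoint family, all eigenvalues can be arranged into real analytic functions on $\mathbb R$ \cite[Theorem VII.3.9]{Kato}. Each branch coincides piecewise with ordered eigenvalues and so obeys (\ref{lip}). Only finitely many branches can therefore reach zero on a bounded interval. Just one of them vanishes at $\lambda=0$, and the others have isolated zeros. Consequently $h_1(\lambda,\lambda)>0$ outside a set without finite accumulation points.

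It remains to deduce clustering. Let $X_1,X_2$ be products of quasi-primary bulk fields on the half-plane, and let $X_2(R)$ be the translate of $X_2$ by $R$ along the boundary. We show that correlators normalized by $g$ satisfy
\begin{equation}\label{cluster}
\langle X_1X_2(R)\rangle_\lambda-\langle X_1\rangle_\lambda\langle X_2\rangle_\lambda=O\big(R^{-2h_1(\lambda,\lambda)}\big)
\end{equation}
whenever the vacuum is unique.

Apply the M\"obius map $x\mapsto x/(1-x/R)$. The first group of fields converges to $X_1$ as $R\to\infty$. A point $z+R$ of the second group goes to $R^2(-1/z-1/R)$, so this group is the dilation by $R^2$ of a convergent configuration. For a fixed large $r$, the region $r<|x|<R^2/r$ is free of insertions. It is a strip of length $T=2\ln(R/r)$, and sewing gives
$$
\langle X_1X_2(R)\rangle_\lambda=g^{-1}\langle\Psi_2,e^{-TH_\lambda}\Psi_1\rangle\ ,
$$
where $\Psi_1,\Psi_2$ are deformed half-disc states. Their squared norms are disc correlators. These depend continuously on the insertion points, being pairings with a fixed collar state, so the norms stay bounded as $R\to\infty$. By M\"obius invariance, the projection onto $\Omega_\lambda$ contributes exactly $\langle X_1\rangle_\lambda\langle X_2\rangle_\lambda$. The remainder is $O(e^{-Th_1})$. This proves (\ref{cluster}) and (IV).

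\subsection{One-point functions.}

Let $\varphi$ run over an orthonormal basis of spinless bulk states of definite weight $h$. States with spin do not couple to the disc. For complex $\lambda$, the closed string channel of the annulus gives
$$
M_\lambda(T):=\sum_\varphi|A_\varphi(\lambda)|^2e^{-4\pi^2h/T}=e^{-\pi^2c/6T}\,Z_{\lambda\bar\lambda}(T)\ ,
$$
an increasing function of $T$.

We first show that $M_x(T_1)$ is bounded uniformly in $x\in\mathbb R$, for any $T_1>0$. A cylinder of circumference $2\pi$ and length $\pi^2/T_1$ is conformally a disc with a round hole. Use an automorphism of the disc to move the hole into one half of it. Let $\Psi_\varphi$ be the deformed state of this half-disc, with $\varphi$ placed on the hole. Then
$$
M_x(T_1)=C\sum_\varphi|\langle\Omega_x,\Psi_\varphi\rangle|^2\le Cg\sum_\varphi\|\Psi_\varphi\|^2\ .
$$
After including the states with spin, the last sum is the amplitude of a torus with one boundary $\alpha_x$. Cut off a thin collar of length $\pi^2/T_2$, with $T_2>T_1$. The remaining surface has an amplitude independent of $x$, and so
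$$
M_x(T_1)\le C\,M_x(T_2)^{1/2}\ .
$$
On the other hand, all open string weights are non-negative. Hence $e^{-cT/24}Z_{xx}(T)$ decreases with $T$, and $M_x(T_2)\le C\,M_x(T_1)$. The two inequalities combine to
\begin{equation}\label{unif}
\sup_{x\in\mathbb R}M_x(T_1)<\infty\ .
\end{equation}

Now let $\lambda=x+iy$ and $\mu=\bar\lambda$. The real part of $H(F)$ is $H(\Re F)-\frac12\|\Im F\|^2$. By (\ref{inf}) we can make $\|\Im F\|$ arbitrarily close to $|y|/\pi$. Equations (\ref{Z}) and (\ref{holder}) then give
$$
M_{x+iy}(T)\le e^{Ty^2/2\pi^2}M_x(T)\ .
$$
Keep a single term on the left and use (\ref{unif}). For all $T\le T_1$ we obtain
$$
|A_\varphi(x+iy)|^2\le C\exp\Big(\frac{4\pi^2h}{T}+\frac{Ty^2}{2\pi^2}\Big)\ .
$$
At $T_*=2\pi^2\sqrt{2h}/|y|$ both terms in the exponent equal $\sqrt{2h}\,|y|$. If $T_*>T_1$ we use $T=T_1$ instead; the first term is then a constant and the second is at most $\sqrt{2h}\,|y|$. For $h=0$ we let $T\to0$. This proves (V).

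By the Paley--Wiener--Schwartz theorem, (\ref{band}) implies that {\em the Fourier transform of $A_\varphi(\lambda)$ is supported in $[-\sqrt{2h},\sqrt{2h}]$}. It also shows, through Bernstein's inequality \cite{Boas}, that the $n$-th term of its perturbation series is at most $C_h(\sqrt{2h}\,|\lambda|)^n/n!$.

\section{Example: Free bosons and their orbifolds}

We test the bounds against exact results from \cite[Section 4]{RS}, in the conventions used there. All the deformations considered here are non-chiral.

\subsection{The $c=1$ orbifold.}

A brane at $x_0\in(0,\pi r)$ in the orbifold $S^1/\mathbb Z_2$ has the partition function
$$
Z(q)=\frac1{\eta(q)}\sum_{k\in\mathbb Z}\Big(q^{2r^2k^2}+q^{2(rk+x_0/\pi)^2}\Big)\ .
$$
The boundary current shifts $x_0$ by $\lambda/2$. The primaries in the second sum have $\sqrt{2h}=2|rk+x_0/\pi|$, which changes at the rate $1/\pi$. This saturates (\ref{lip}) for $\mu=\lambda$.

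Given $0<\Delta\le1$, choose $x_0=\pi\sqrt{\Delta/2}$ and $r$ large, so that the gap is $\Delta$. The brane reaches the fixed point at $\lambda=-2x_0=-\pi\sqrt{2\Delta}$, and there the cluster property fails. Since $\psi$ itself has weight one, no gap exceeds $1$. The interval in (IV) is thus optimal for every possible value of $\Delta$.

The bulk field $\cos(kX/r)$ has weight $h=k^2/8r^2$ and one-point function proportional to $\cos\big(k(x_0+\lambda/2)/r\big)$. Its frequency is $|k|/2r=\sqrt{2h}$, which saturates (V).

\subsection{The periodic boundary potential.}

The Neumann brane on the circle of radius $r=\sqrt2$ has $\Delta=1/4$. For the perturbation $\sqrt2\cos(2\sqrt2X)$, statement (IV) guarantees clustering for $|\lambda|<\pi/\sqrt2$. This is exactly the range up to the Dirichlet-like point. In \cite{RS} it was found through an equivalence with an orbifold model. Here it follows from the undeformed gap alone.

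\subsection{A family without exceptional points.}

Statement (IV) confirms the expectation of \cite[Subsection 3.5.2]{RS} that clustering survives for small $\lambda$. A breakdown at finite coupling, also expected there for all non-chiral fields, need not occur. Take a square two-torus of radius $r$ modulo $X\mapsto-X$, and move a point-like brane along the line $(x_0+\lambda/2,\ \pi r/2)$. The generating field is non-chiral, because the bulk currents are projected out. The brane stays at distance at least $\pi r$ from its images under the reflection. Strings stretched to these images have weight at least $r^2/2$, and the other weights are constant. The vacuum is therefore unique, and the cluster property holds, for all $\lambda$.

\section{The brane moduli space, and open problems}

A self-local marginal field traces out a complete real line of conformal boundary conditions, with constant $g$. If the initial brane is elementary, the family consists of elementary branes except at isolated points, where the vacuum becomes degenerate. By (\ref{gap}), the gap of an elementary brane bounds from below its distance to the nearest such point. By (\ref{unif}), the number of open string states below a given weight is bounded along the whole line, so no infinite tower becomes light as $\lambda\to\infty$.

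We have not diagonalized $H(F)$ in closed form, and our assumptions exclude continuous spectra such as that of the uncompactified boson. Two further questions remain open. In the examples above the one-point functions are finite trigonometric sums, whereas (V) only restricts the range of their frequencies. It would be interesting to know whether the frequencies are always discrete. One may also ask whether a bound like (\ref{lip}) holds for truly marginal fields that are not self-local. Our proof uses the commutation relations (\ref{ccr}) and does not extend to that case.

\begin{thebibliography}{99}
\bibitem{Car} J.L. Cardy, {\em Boundary conditions, fusion rules and the Verlinde formula}, Nucl. Phys. B324 (1989) 581.
\bibitem{RS} A. Recknagel, V. Schomerus, {\em Boundary deformation theory and moduli spaces of D-branes}, Nucl. Phys. B545 (1999) 233, hep-th/9811237.
\bibitem{CKLM} C.G. Callan, I.R. Klebanov, A.W.W. Ludwig, J.M. Maldacena, {\em Exact solution of a boundary conformal field theory}, Nucl. Phys. B422 (1994) 417.
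\bibitem{PT} J. Polchinski, L. Thorlacius, {\em Free fermion representation of a boundary conformal field theory}, Phys. Rev. D50 (1994) 622.
\bibitem{GRW} M.R. Gaberdiel, A. Recknagel, G.M.T. Watts, {\em The conformal boundary states for SU(2) at level 1}, Nucl. Phys. B626 (2002) 344.
\bibitem{GR} M.R. Gaberdiel, A. Recknagel, {\em Conformal boundary states for free bosons and fermions}, JHEP 11 (2001) 016.
\bibitem{CLR} Y. Choi, H.T. Lam, B.C. Rayhaun, {\em All symmetries and boundaries of the two-dimensional free scalar from continuous flat-gauging}, arXiv:2610.40818.
\bibitem{ACGR} A. Antinucci, C. Copetti, G. Galati, G. Rizi, {\em Defect conformal manifolds from phantom (non-invertible) symmetries}, arXiv:2505.09668.
\bibitem{KO} M. Kiermaier, Y. Okawa, {\em Exact marginality in open string field theory: a general framework}, arXiv:0707.4472.
\bibitem{TT} T. Takahashi, S. Tanimoto, {\em Marginal and scalar solutions in cubic open string field theory}, JHEP 03 (2002) 033.
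\bibitem{IKT} S. Inatomi, I. Kishimoto, T. Takahashi, {\em Tachyon vacuum of bosonic open string field theory in marginally deformed backgrounds}, PTEP 2013, 023B02.
\bibitem{Mac} C. Maccaferri, {\em A simple solution for marginal deformations in open string field theory}, arXiv:1402.3546.
\bibitem{MS} C. Maccaferri, M. Schnabl, {\em Large BCFT moduli in open string field theory}, arXiv:1506.03723.
\bibitem{GPV} B. Girault, M.F. Paulos, P. van Vliet, {\em Consequences of symmetry-breaking on conformal defect data}, arXiv:2509.26561.
\bibitem{FHKT} Y. Furuta, W. Harada, Y. Kusuki, Y. Tang, {\em Analytic bounds on conformal defect spectra}, arXiv:2611.08582.
\bibitem{BMT} D. Buchholz, G. Mack, I. Todorov, {\em The current algebra on the circle as a germ of local field theories}, Nucl. Phys. Proc. Suppl. 5B (1988) 20.
\bibitem{Wit} E. Witten, {\em On holomorphic factorization of WZW and coset models}, Commun. Math. Phys. 144 (1992) 189.
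\bibitem{FH} C.J. Fewster, S. Hollands, {\em Quantum energy inequalities in two-dimensional conformal field theory}, Rev. Math. Phys. 17 (2005) 577.
\bibitem{Wei} M. Weiner, {\em Conformal covariance and positivity of energy in charged sectors}, math-ph/0507066.
\bibitem{DIT} S. Del Vecchio, S. Iovieno, Y. Tanimoto, {\em Solitons and nonsmooth diffeomorphisms in conformal nets}, arXiv:1811.04501.
\bibitem{Lew} D.C. Lewellen, {\em Sewing constraints for conformal field theories on surfaces with boundaries}, Nucl. Phys. B372 (1992) 654.
\bibitem{Seg} G. Segal, {\em The definition of conformal field theory}, in: Topology, Geometry and Quantum Field Theory, Cambridge University Press, 2004.
\bibitem{GW} R. Goodman, N.R. Wallach, {\em Projective unitary positive-energy representations of Diff($S^1$)}, J. Funct. Anal. 63 (1985) 299.
\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
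\bibitem{Boas} R.P. Boas, {\em Entire Functions}, Academic Press, 1954.
\end{thebibliography}

\end{document}
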